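\documentclass[11pt]{amsart}
\usepackage{hyperref,amsmath,amssymb,a4wide}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\id}{\mathrm{id}}

\title{A short proof of finiteness for order component categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Raussen associates with a cubical complex an order component category and, as its quotients, several pair component categories. His finiteness theorem states that, for a finite complex, these categories have finitely many objects, and also finitely many morphisms if there are no directed loops.

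We replace the simplicial description of the order component category by a single count of pairs of line segments, up to homeomorphisms of the interval. This proves the whole theorem for the order component category. For every pair component category it gives finitely many objects, finitely many generators and, in the absence of loops, finitely many classes of extensions. The remaining assertion, that these classes have only finitely many composites, is false as stated: the neutral pair component category of a loop-free complex with four squares has an endomorphism of infinite order. We do not decide that assertion for the other three flavours.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Directed spaces and their pair components}
In a \emph{d-space} $X$ \cite{Grandis:09}, some paths are singled out as \emph{d-paths}. Constant paths are among them, and so are concatenations and non-decreasing reparametrizations of d-paths. A \emph{d-map} is a continuous map that preserves d-paths. Up to reparametrization, the d-paths from $x$ to $y$ form the \emph{trace space} $\vec T(X)_x^y$. The pair $(x,y)$ is \emph{reachable} if this space is non-empty, and $X$ is \emph{loop-free} if all its directed loops are constant.

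Raussen \cite{Raussen:20} identifies two reachable pairs if one is carried to the other by a deformation of $X$ that preserves all non-empty trace spaces up to a class $\mc F$ of equivalences. This leads to the \emph{pair component categories} $\vec\pi_0(X;\alpha,\mc F)$ in four flavours $\alpha=+,-,0,\pm$. For a cubical complex, a smaller supply of deformations leads to the \emph{order component category} $\vec\pi_0(X;\mc I)$. The main result of that paper, \cite[Corollary 5.6]{Raussen:20}, makes the following assertions about a finite cubical complex $X$.
\begin{enumerate}
\item[(A)] All of these categories have finitely many objects.
\item[(B)] If $X$ is loop-free, then $\vec\pi_0(X;\mc I)$ has finitely many morphisms.
\item[(C)] If $X$ is loop-free, then every $\vec\pi_0(X;\alpha,\mc F)$ has finitely many morphisms.
\end{enumerate}

\subsection{A motivating example}
Take two points inside edges of a complex, with coordinates $s$ and $t$. An increasing homeomorphism of $I=[0,1]$, applied to all coordinates of the complex at once, moves $(s,t)$ to $(\frac13,\frac23)$, $(\frac13,\frac13)$ or $(\frac23,\frac13)$. Nothing here depends on the number two. Anything described by boundedly many cubes and coordinates has only finitely many forms up to such homeomorphisms. We apply this to \emph{morphisms}, which can therefore be counted without being classified.

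\subsection{Previous work}
Self-maps of a cubical complex induced by maps of the interval go back to Ziemia\'nski \cite{Ziemianski:19}. Their use for pair components, including the passage to a finite grid, is due to Raussen \cite[Section 5]{Raussen:20}. The underlying orbit count is standard in the theory of oligomorphic groups \cite{Cameron:90}.

The argument in \cite{Raussen:20} first determines the components by zig-zags through least upper bounds. It then triangulates products of cubes, describes the morphisms between the resulting simplices, and compares the order component category with a category of grid points. Finally, (C) is deduced from (B) through the claim that every morphism of a pair component category is the class of an extension, that is, of a pair of d-paths \cite[Sections 2.3.4 and 5.3]{Raussen:20}.

Our Lemma \ref{lem:short} follows a path through the centres of the cells it visits. This idea is familiar from Fajstrup's carrier sequences \cite{Fajstrup:05} and from the discrete traces of \cite{DGG:15}. That identifying objects of a category can create new composites is well known; see \cite{BBP:99}.

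\subsection{Contributions}
Section \ref{s:proof} proves (A) and (B) directly from the definitions, with two short lemmas and one count (Proposition \ref{prop:main}). The proof needs no subdivision, no description of morphism sets and no comparison category. Nor does it use cubical approximation or any finiteness result about trace spaces. It shows in addition that all the categories are finitely generated, even if $X$ has loops.

For (C), the same count shows, for every $\alpha$ and $\mc F$, that only finitely many morphisms are classes of extensions. These are exactly the morphisms counted in \cite{Raussen:20}. But there can be others, and \emph{\textup{(C)} is false as stated}: Section \ref{s:ex} gives a counterexample for $\alpha=0$ and every $\mc F$. We neither prove nor refute the literal statement (C) for $\alpha=+,-,\pm$. The proof in Section \ref{s:proof} does not depend on Section \ref{s:ex}.

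\section{Categorical constructs}\label{s:def}
This section recalls the definitions from \cite{Raussen:20}.

\subsection{Extensions}
The fundamental category $\vec\pi_1(X)$ has the points of $X$ as objects and morphism sets $\vec\pi_1(X)_x^y=\pi_0\vec T(X)_x^y$. An \emph{extension} $e=(\sigma,\tau):(x,y)\to(x',y')$ between reachable pairs consists of classes $\sigma\in\vec\pi_1(X)_{x'}^x$ and $\tau\in\vec\pi_1(X)_y^{y'}$. Extensions compose by concatenation. A d-map $f:X\to X$ acts on them by $f_*e=(f\sigma,f\tau)$.

The category $dE\vec\pi_1(X)$ is obtained by adjoining, for every d-map $f:X\to X$, morphisms $f:(x,y)\to(fx,fy)$ that compose as the maps do. One imposes the relations
\begin{align}
f\circ e&=f_*e\circ f,\label{eq:act}\\
(1,H(y,-))\circ H_0&=(H(x,-),1)\circ H_1:(x,y)\to(H_0x,H_1y),\label{eq:flow}
\end{align}
the second for all d-maps $H:X\times\vec I\to X$. Here $\vec I$ is the interval with its non-decreasing paths.

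\subsection{Inessential maps}
Let $\mc F$ be a class of maps that is closed under composition, contains the weak homotopy equivalences, and consists of maps inducing bijections on $\pi_0$. A d-map $f:X\to X$ is \emph{psp} (path space preserving) if $\vec T(X)_x^y\to\vec T(X)_{fx}^{fy}$ lies in $\mc F$ for all reachable $(x,y)$.

The map $f$ is \emph{neutrally inessential} if a homotopy $H$ through psp d-maps joins it to $\id_X$. It is \emph{future} (resp.\ \emph{past}) \emph{inessential} if $H$ can be taken to be a d-map $X\times\vec I\to X$ from $\id_X$ to $f$ (resp.\ from $f$ to $\id_X$). These maps give subcategories $\Sigma^0_{\mc F}$, $\Sigma^+_{\mc F}$ and $\Sigma^-_{\mc F}$ of $dE\vec\pi_1(X)$. A morphism $f:(x,y)\to(x',y')$ of $\Sigma^+_{\mc F}$ belongs to $\Sigma^\pm_{\mc F}$ if there is $g:(x',y')\to(x,y)$ in $\Sigma^-_{\mc F}$ such that $gf$ induces the identity on the invariants of $\vec T(X)_x^y$ that define $\mc F$. We only use that $gf=\id_X$ is sufficient.

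\subsection{Cubical complexes}
A \emph{cubical complex} $X$ is the geometric realization of a pre-cubical set. Its points are written $[c,s]$, with $c$ a cube and $s\in I^{\dim c}$. Each point has exactly one such expression with all coordinates in $(0,1)$, and then lies in the \emph{open cell} of $c$. The d-paths are the finite concatenations of paths $\lambda\mapsto[c,\gamma(\lambda)]$ with $\gamma$ non-decreasing in every coordinate.

Any function $h:I\to I$ that fixes $0$ and $1$ commutes with the face inclusions when applied coordinatewise. It therefore defines a function $[c,s]\mapsto[c,hs]$ on $X$, again denoted by $h$. In this way the group $G$ of increasing homeomorphisms of $I$ acts on $X$ by d-homeomorphisms. Put
\[G^0=G,\qquad G^+=G^\pm=\{h\in G\mid h\ge\id\},\qquad G^-=\{h\in G\mid h\le\id\},\]
and let $\Sigma^\alpha_{\mc I}\subset dE\vec\pi_1(X)$ consist of the morphisms given by $G^\alpha$.

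\subsection{Component categories}
Let $\Sigma$ be $\Sigma^\alpha_{\mc F}$ or $\Sigma^\alpha_{\mc I}$, and let $\mc C\subset dE\vec\pi_1(X)$ be generated by $\Sigma$ and the extensions. Let $q:\mc C\to\mc C/\Sigma$ be the universal functor that sends all morphisms of $\Sigma$ to identities \cite{BBP:99}. Its target is the \emph{pair component category} $\vec\pi_0(X;\alpha,\mc F)$ or the \emph{order component category} $\vec\pi_0(X;\alpha,\mc I)$, respectively.

The objects of $\mc C/\Sigma$ are the classes of reachable pairs under zig-zags in $\Sigma$. Its morphisms are finite composites of \emph{extension classes} $q(e)$.

\section{Finiteness for cubical complexes}\label{s:proof}
Throughout this section, $X$ is a cubical complex with $N$ cubes in total, all of dimension at most $n$.

\subsection{Homeomorphisms of the interval}
\begin{lemma}\label{lem:inv}
We have $\Sigma^\alpha_{\mc I}\subset\Sigma^\alpha_{\mc F}$. In every order or pair component category, $q(h_*e)=q(e)$ for all $h\in G$ and all extensions $e$.
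\end{lemma}

\begin{proof}
The inclusion is proved as in \cite[Lemma 5.1]{Raussen:20}. The maps $(1-\lambda)\id+\lambda h$ lie in $G$, so they induce homeomorphisms of trace spaces. They increase with $\lambda$ if $h\ge\id$ and decrease if $h\le\id$. For $\alpha=\pm$, take $g=h^{-1}$.

The elements $h$ with $q(h_*e)=q(e)$ for all $e$ form a subgroup of $G$. By \eqref{eq:act} it contains $G^+$ or $G^-$, and hence, by inversion, it contains $G^+$. It is all of $G$ because
\[h=\max(\id,h^{-1})^{-1}\circ\max(\id,h).\qedhere\]
\end{proof}

\subsection{Steps}
\begin{definition}
For a cube $c$ and $s\le t$ in $I^{\dim c}$, the \emph{step} $(c;s,t)$ is the d-path $\lambda\mapsto[c,(1-\lambda)s+\lambda t]$. An extension is \emph{elementary} if both its entries are classes of steps.
\end{definition}

A step is constant only if $s=t$, since $s\mapsto[c,s]$ has finite fibres. The non-decreasing paths from $s$ to $t$ in $I^{\dim c}$ form a convex set, so they all define the same class in $\vec\pi_1(X)$. Consequently every class is represented by a chain of steps, and $h\in G$ sends the class of $(c;s,t)$ to that of $(c;hs,ht)$.

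\begin{lemma}\label{lem:short}
If $X$ is loop-free, then every class in $\vec\pi_1(X)$ is represented by a chain of fewer than $2N$ steps.
\end{lemma}

\begin{proof}
Take a shortest chain in the class, with break points $x_0,\dots,x_k$, and suppose that $k\ge2N$. Two of the $N+1$ points $x_0,x_2,\dots,x_{2N}$, say $x_i$ and $x_j$ with $i<j$, lie in the open cell of the same cube $d$.

Let $r:I\to I$ fix $0$ and $1$ and send everything else to $\frac12$. This function is non-decreasing, and on $X$ it sends each open cell to its centre. Replacing each step $(c;s,t)$ between $x_i$ and $x_j$ by the step $(c;rs,rt)$ therefore yields a directed loop. This loop is constant, so $rs=rt$ for each of these steps. In other words, $s$ and $t$ lie in the same open face, and the step does not leave its open cell. Hence all $j-i\ge2$ steps are steps of $d$, and by convexity a single step can replace them. This is a contradiction.
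\end{proof}

\subsection{The count}
\begin{proposition}\label{prop:main}
Let $X$ be a finite cubical complex, and let $\mc Q$ be any of the categories $\vec\pi_0(X;\alpha,\mc I)$ and $\vec\pi_0(X;\alpha,\mc F)$, where $\alpha=+,-,0,\pm$.
\begin{enumerate}
\item $\mc Q$ has finitely many objects and is generated by finitely many morphisms.
\item If $X$ is loop-free, then $\mc Q$ contains only finitely many extension classes.
\item Every morphism of $\vec\pi_0(X;\alpha,\mc I)$ is an extension class. In particular, this category is finite if $X$ is loop-free.
\end{enumerate}
\end{proposition}

\begin{proof}
An elementary extension $e$ is given by two cubes and at most $4n$ coordinates. Let $v_1<\dots<v_m$ be the values of these coordinates other than $0$ and $1$. Choose a piecewise linear $h\in G$ with $h(v_i)=\frac{i}{4n+1}$. Then $h_*e$ is elementary, and all its coordinates are multiples of $\frac1{4n+1}$. By Lemma \ref{lem:inv}, $q(e)=q(h_*e)$. So \emph{$q$ takes at most $N^2(4n+2)^{4n}$ values on elementary extensions.}

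(1) Identities are elementary, so $\mc Q$ has finitely many objects. Given any extension, represent its two entries by chains of steps, and pad the shorter chain with constant steps. This writes the extension as a composite of elementary ones. Their finitely many classes therefore generate $\mc Q$.

(2) By Lemma \ref{lem:short}, fewer than $2N$ elementary factors suffice for each extension.

(3) Suppose that $q(e')\circ q(e)$ is defined. The source of $e'$ and the target of $e$ are joined by a zig-zag in $\Sigma^\alpha_{\mc I}$. Since $G$ is a group, a single $h\in G$ carries the former to the latter. By Lemma \ref{lem:inv}, $q(e')\circ q(e)=q(h_*e'\circ e)$.
\end{proof}

This completes the proof of (A) and (B).

\subsection{Complements}
The structural statements of \cite[Section 5.1 and Proposition 5.5]{Raussen:20} were not needed above. They too follow from Lemma \ref{lem:inv}.

\begin{corollary}\label{cor:structure}
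The category $\vec\pi_0(X;\mc I):=\vec\pi_0(X;\alpha,\mc I)$ does not depend on $\alpha$. Its objects are the $G$-orbits of reachable pairs; an orbit is determined by the two open cells and the order relations among all coordinates of the two points. There are functors $\vec\pi_0(X;\mc I)\to\vec\pi_0(X;\alpha,\mc F)$ that are onto on objects and on extension classes.
\end{corollary}

\begin{proof}
Lemma \ref{lem:inv}, applied to identities, shows that the objects are the orbits. These are classified by piecewise linear interpolation, as above. The inclusion $\Sigma^\alpha_{\mc I}\subset\Sigma^\alpha_{\mc F}$ induces the functors.

It remains to invert $\vec\pi_0(X;\alpha,\mc I)\to\vec\pi_0(X;0,\mc I)$. Write $\mc C^\alpha$ and $q^\alpha$ for the category and the quotient functor belonging to $\Sigma^\alpha_{\mc I}$. By \eqref{eq:act}, each morphism of $\mc C^0$ has the form $e\circ h$; send it to $q^\alpha(e)$. If $e\circ h=e'\circ h'$, put $u=\max(h^{-1},h'^{-1})$, or take the minimum if $\alpha=-$. Then $e\circ hu=e'\circ h'u$ is an equation in $\mc C^\alpha$, whence $q^\alpha(e)=q^\alpha(e')$. The assignment is thus well defined. It is a functor by \eqref{eq:act} and Lemma \ref{lem:inv}, it sends $\Sigma^0_{\mc I}$ to identities, and it induces the inverse.
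\end{proof}

\section{An example with infinitely many morphisms}\label{s:ex}
The proof of Proposition \ref{prop:main}(3) uses that $G$ is a group. Inessential maps form only a monoid, and we now show that the conclusion can fail for them.

\subsection{The complex and its trace spaces}
Start with the directed graph
\[\xymatrix{ & & z\ar[d]\ar[dr] & \\
 & o_1\ar[r]\ar[dr] & a_1\ar[r]\ar[dr] & b_1\\
p\ar[ur]\ar[r] & o_2\ar[r]\ar[ur] & a_2\ar[r]\ar[ur] & b_2}\]
For $k,j\in\{1,2\}$, attach a square $Q_{kj}$ with coordinates $(s,t)$ and corners
\[(0,0)=o_k,\qquad(1,0)=a_1,\qquad(0,1)=a_2,\qquad(1,1)=b_j.\]
The result is a finite loop-free cubical complex $Z$.

Let $K$ be the union of the four squares. The four edges starting at $p$ or $z$ are called \emph{outer}. Let $V_i$ be the union of the closed edges $a_ib_1$ and $a_ib_2$. Then $Y=V_1\cup V_2$ is a circle, and no d-path leaves it. Put
\[P=\{p\}\times Y,\qquad S=P\cup\{(z,b_1)\}.\]

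\begin{lemma}\label{lem:traces}
For $(x,y)\in S$, the space $\vec T(Z)_x^y$ has two contractible components, distinguished by the outer edge used. For every other reachable pair it is contractible.
\end{lemma}

\begin{proof}
Let $(x,y)$ be reachable with $x\in K$. Choose $k$ and $j$ with $x\in Q_{k1}\cup Q_{k2}$ and $y\in Q_{1j}\cup Q_{2j}$. No d-path leaves the first union, and no d-path in $K$ enters the second from outside. So all d-paths from $x$ to $y$ lie in the intersection $Q_{kj}$, and there in the rectangle spanned by $x$ and $y$.

Project this rectangle onto the segment from $x$ to $y$, along the lines on which $s+t$ is constant. The linear homotopy from the identity to this projection consists of d-maps fixing $x$ and $y$. It contracts $\vec T(Z)_x^y$ to the trace of the segment.

If $x,y\notin K$, there is only one trace. If $x\notin K$ and $y\in K$, every trace follows an outer edge to its end and then stays in $K$. The traces using a given outer edge form an open and closed subspace. It is empty or contractible, by the same homotopy extended by the identity over that edge. Two outer edges can be used exactly if $x=z$ and $y=b_1$, or if $x=p$ and $y$ is reachable from both $o_1$ and $o_2$. The last condition means that $y\in Y$.
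\end{proof}

\subsection{Neutrally inessential maps}
\begin{lemma}\label{lem:same}
The pairs $(p,a_1)$ and $(p,b_1)$ define the same object of $\vec\pi_0(Z;0,\mc F)$.
\end{lemma}

\begin{proof}
Let $\varphi(s)=\min(s,1-s)$. Each of the following formulas, extended by the identity elsewhere, defines a homotopy of d-maps of $Z$ with parameter $\lambda\in I$, starting at $\id_Z$:
\begin{align*}
(s,t)&\mapsto(s-\lambda\varphi(s),\,t-\lambda\varphi(t))&&\text{on all four squares;}\\
(s,t)&\mapsto(s+\lambda t\varphi(s),\,t)&&\text{on all four squares;}\\
(s,t)&\mapsto(s,\,t+\lambda s\varphi(t))&&\text{on $Q_{12}$ and $Q_{22}$.}
\end{align*}
Indeed, the formulas are non-decreasing in $s$ and $t$, fix all vertices, and preserve all sides. The third is the identity on every side except $a_1b_2$.

All these maps fix the outer edges pointwise. They send each of $Y$, $K\setminus Y$ and $V_1\setminus\{b_1\}$ into itself. Hence a reachable pair lies in $S$ if and only if its image does. By Lemma \ref{lem:traces}, the maps induce homotopy equivalences on all non-empty trace spaces, so they are neutrally inessential.

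Let $m_{ij}$ be the midpoint of $a_ib_j$, and take $\lambda=1$. The first map sends $m_{ij}$ to $a_i$. Unless $i=j=1$, one of the other two sends $m_{ij}$ to $b_j$. So $(p,a_1)$, $(p,b_2)$, $(p,a_2)$ and $(p,b_1)$ all define the same object.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $f:Z\to Z$ be neutrally inessential.
\begin{enumerate}
\item A reachable pair lies in $P$ if and only if its image under $f$ does.
\item The map $f$ fixes $b_1$ and $b_2$, and it sends each of $V_1$, $V_2$ and $V_1\setminus\{b_1\}$ into itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H_\lambda$ be a homotopy through psp d-maps from $\id_Z$ to $f$. Psp maps preserve the number of path components of non-empty trace spaces. So for a reachable pair $(x,y)$, the path $\lambda\mapsto(H_\lambda x,H_\lambda y)$ either avoids $S$ or stays in one of its two path components $P$ and $\{(z,b_1)\}$. This proves (1). It also shows that $H_\lambda$ fixes $z$ and maps $Y$ into $Y$.

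Being homotopic to the identity of a circle, $H_\lambda|_Y$ is onto. Every d-path in $Y$ lies in one closed edge, so $H_\lambda$ maps each of the four edges of $Y$ into an edge. By surjectivity it permutes these edges, mapping each monotonically onto its image. It therefore permutes the vertices of $Y$, and by continuity in $\lambda$ it fixes them. Thus $f$ preserves each edge of $Y$.

Finally, let $y\in V_1\setminus\{b_1\}$. Then $(z,y)$ is reachable and not in $S$. Hence $(z,fy)\notin S$, that is, $fy\ne b_1$.
\end{proof}

\subsection{An endomorphism of infinite order}
\begin{proposition}\label{prop:counter}
Let $e:(p,a_1)\to(p,b_1)$ be the extension along the edge $a_1b_1$. For every $\mc F$, the class $q(e)$ is an endomorphism in $\vec\pi_0(Z;0,\mc F)$, and its powers are pairwise distinct.
\end{proposition}

\begin{proof}
It is an endomorphism by Lemma \ref{lem:same}. Let $\mc C$ be generated by the extensions and $\Sigma^0_{\mc F}$. No morphism of $\mc C$ leaves any of the sets $P$, $\{p\}\times V_i$ and $\{(p,b_j)\}$. For extensions this is clear, since no edge ends at $p$, and for inessential maps it is Lemma \ref{lem:rigid}. Give a morphism $A\to B$ of $\mc C$ the weight
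\[w(A\to B)=\begin{cases}
\infty&\text{if $A\notin P$ and $B\in P$,}\\
1&\text{if $A\in\{p\}\times(V_1\setminus\{b_1\})$ and $B=(p,b_1)$,}\\
0&\text{otherwise.}
\end{cases}\]
We check that weights add along every composite $A\to B\to C$.
\begin{itemize}
\item Let $A\notin P$. If $C\notin P$, then $B\notin P$ and all three weights vanish. If $C\in P$, then the composite and one of the factors have weight $\infty$.
\item Let $A\in\{p\}\times V_1$. Then $B$ and $C$ lie in this set too, and on it $w$ is the increment of the indicator function of $(p,b_1)$.
\item Let $A\in\{p\}\times V_2$. Then $B$ and $C$ lie in this set too, and on it $w$ vanishes. Indeed, $V_2$ meets $V_1\setminus\{b_1\}$ only in $b_2$, and no morphism leaves $(p,b_2)$.
\end{itemize}
So $w$ is a functor from $\mc C$ to the additive monoid $\mb N_{\ge0}\cup\{\infty\}$. By Lemma \ref{lem:rigid} it vanishes on $\Sigma^0_{\mc F}$, so it factors through $q$. Since $w(e)=1$, the power $q(e)^k$ has weight $k$.
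\end{proof}

No extension has weight $2$, so already $q(e)^2$ is not an extension class. This is where the deduction of (C) from (B) breaks down.

\begin{remark}
One may also read \cite[Section 2.3.1]{Raussen:20} as defining $\mc C$ by generators and relations, with \eqref{eq:flow} imposed only for homotopies from the identity. Propositions \ref{prop:main} and \ref{prop:counter} hold unchanged under that reading. The first uses only \eqref{eq:act}, and the weight in the second depends only on source and target.
\end{remark}

\section{Conclusion and future work}
\subsection{Summary}
Up to homeomorphisms of the interval, a finite cubical complex has finitely many elementary extensions. Without directed loops, every extension is a composite of boundedly many of them. These two facts give the finiteness of the order component category. Its quotients, the pair component categories, have finitely many objects and generators, but need not be finite.

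\subsection{Future work: The other flavours}
Can $\vec\pi_0(X;\alpha,\mc F)$ be infinite for a finite loop-free complex $X$ when $\alpha=+,-$ or $\pm$? The proof of Lemma \ref{lem:same} collapses edges both forwards and backwards, so it does not apply to these flavours. By Proposition \ref{prop:main}(2), such a category is finite whenever its extension classes are closed under composition.

\end{document}
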